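\documentclass[journal,10pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\sloppy

\title{A Counting Proof of the Optimal Loads in\\ Wireless Distributed Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the system in which mobile users, each storing a fraction of a dataset, exchange intermediate computation results through an access point. Li, Yu, Maddah-Ali and Avestimehr determined its minimum uplink and downlink communication loads. The difficult part of their result is the uplink lower bound, whose known proofs bound conditional entropies by induction over subsets of users. We replace this argument by a short count that uses neither entropy nor induction. The idea is to select the set of intermediate values that generates the fewest transcripts relative to its weight, count those transcripts once for each user, and add the resulting inequalities. Together with the known coded shuffling scheme, this gives a self-contained proof of the optimal loads for every storage size, in both the centralized and the decentralized setting.
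\end{abstract}

\section{Introduction}\label{sec:intro}
When mobile devices pool their memories to process a large dataset, they must exchange intermediate results over a shared wireless medium. Without coding, this traffic grows with the number of devices. Li, Yu, Maddah-Ali and Avestimehr~\cite{LYMA} showed that coding removes this growth. Their coded wireless distributed computing (CWDC) scheme keeps the uplink and downlink loads bounded as users are added, and they proved that no scheme does better on either link.

The scheme is easy to verify, but its optimality is not. The converse rests on the statement that a value known to $j$ users costs at least $1/j$ of its length on the uplink, in aggregate over all values and however the users encode. For this statement, \cite{LYMA} refers to an inductive entropy argument in~\cite{LMYA}, which later work has generalized but retained. This suggests the following question.
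\begin{tcolorbox}
Can the optimal shuffling loads be obtained by directly counting the messages that the users may send?
\end{tcolorbox}

We show that they can. Call the tuple of all uplink messages the \emph{transcript}. Our proof has three steps.
\begin{enumerate}
\item \emph{Select.} Give a value known to $j$ users the weight $1/j$. Let only a subset of the values vary, chosen so that the logarithm of the number of transcripts, per unit of weight, is smallest.
\item \emph{Count.} For each user, exhibit many different transcripts by varying its message and the values it requests.
\item \emph{Add.} Sum over the users. Each value is counted $j+1$ times, and the unknown numbers of messages cancel.
\end{enumerate}

\subsection{Motivating Example}\label{sec:example}
Consider the example of~\cite{LYMA} with three users, six files and intermediate values of $T$ bits. User~1 lacks a string $a$ of two values, which the other two users know. Likewise, User~2 lacks $b$ and User~3 lacks $c$. Keep all other values fixed. As $a,b,c$ vary, let $M$ be the number of different transcripts $(W_1,W_2,W_3)$, and let $m_k$ be the number of different messages $W_k$.

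For each of the $m_1$ messages of User~1, pick one pair $(b,c)$ that produces it, and combine this pair with each of the $2^{2T}$ strings $a$. These combinations have different transcripts: $W_1$ identifies the pair we picked, and User~1 then decodes $a$. Hence $M\ge m_12^{2T}$. Multiplying this by the same bounds for Users~2 and~3 gives
\[
M^3\ge m_1m_2m_3\,2^{6T}\ge M\,2^{6T}.
\]
Thus $M\ge 2^{3T}$, and the uplink must carry $3T$ bits. This is exactly what CWDC sends.

In a larger system there are also values that User~1 neither knows nor requests. The selection step accounts for them, and we obtain the full result of~\cite{LYMA}.
\begin{tcolorbox}
For $K$ users storing a fraction $\mu$ of the dataset each, with $\mu K$ an integer, the minimum loads are
\[
L_u=\tfrac1\mu-1,\qquad L_d=\tfrac{\mu K}{\mu K+1}\big(\tfrac1\mu-1\big).
\]
Between these values of $\mu$ the minimum loads are linear. One scheme attains both minima.
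\end{tcolorbox}

\subsection{Prior Works}
Theorems~1--4 below are those of~\cite{LYMA}, with the same numbering. Our contribution is the proof of Lemma~\ref{lem:count}, from which all the lower bounds follow.

The closest earlier argument is the proof of Lemma~1 in~\cite{LMYA}. It was extended to general demands by Yu \emph{et al.}~\cite{YLMA} and by Krishnan, Natarajan and Lalitha~\cite{KNL}. These are the simplest proofs of the uplink bound that we know of, and they share one induction. We retain their idea of examining each user in turn and summing over users; our counting step is the combinatorial counterpart of their use of decodability. Our proof is simpler in the following respects.
\begin{itemize}
\item The earlier proofs strengthen the claim to a conditional entropy bound for every subset of users, and establish it by induction on the size of the subset. We make one extremal choice, and consider no subsets of users.
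\item They classify the data by subset and by replication, and recombine these classes in the inductive step. We use one additive weight, and the number of users plays no role.
\item They need random variables and entropy inequalities. We need only that $\ell$ bits take at most $2^\ell$ values.
\end{itemize}
Choosing a subset of minimal ratio is a device we borrow from Petridis's proof of the Pl\"unnecke--Ruzsa inequalities~\cite{Petridis}. Counting inputs that must have different transcripts is standard in communication complexity~\cite{KN}.

A different short argument orders the users and applies the acyclic bound of index coding~\cite{BBJK,WTP}; see~\cite{WCJ} for its use in distributed computing. Averaged over all orders, it charges $1/(j+1)$ per requested bit. This suffices for the downlink, but falls short of the $1/j$ needed for the uplink.

The remaining ingredients are known, and we include their proofs for completeness. The placements and the uplink code are from~\cite{LYMA,LMYA} and go back to coded caching~\cite{MN,MNdec,JCM}. At the access point we use the chain of XORs of Yan \emph{et al.}~\cite{YTTH}, which is simpler than the random linear code of~\cite{LYMA}. The treatment of the access point as an extra node and the final convexity steps follow~\cite{LYMA}.

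\section{System Model}\label{sec:model}
We use the model of~\cite{LYMA}, and write $[K]=\{1,\ldots,K\}$. Logarithms are in base~2. There are $K$ users, an access point, and $N$ files. User~$k$ stores the files indexed by a set $\cU_k\subseteq[N]$ with $|\cU_k|\le\mu N$, where $\frac1K\le\mu\le1$ and $\mu N$ is an integer. We call $\cU=(\cU_1,\ldots,\cU_K)$ the \emph{placement}. If $j_n$ denotes the number of users storing file $n$, then
\begin{equation}\label{eq:storage}
\sum_{n=1}^N j_n\le\mu KN.
\end{equation}
File $n$ is \emph{available} if $j_n\ge1$. In the \emph{centralized} setting, the placement is designed jointly and all files must be available. In the \emph{decentralized} setting, the users draw their sets independently from a common distribution. Unavailable files are then left out of the computation, and their fraction $\Delta$ is the \emph{information loss}.

\noindent{\bf Map Phase:} File $n$ determines an intermediate value $v_{q,n}\in\{0,1\}^T$ for the task of each user $q\in[K]$. A user storing the file computes all $K$ of these values.

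\noindent{\bf Shuffle Phase:} User~$k$ sends the access point a message $W_k$ of fixed length, which is a function of the values it has computed. The access point broadcasts a message $X$ of fixed length, which is a function of $W_1,\ldots,W_K$. These functions may be nonlinear and may depend on the placement.

\noindent{\bf Reduce Phase:} From $X$ and its own values, User~$k$ recovers $v_{k,n}$ for every available $n\notin\cU_k$, and then evaluates its output. We call these values \emph{requested}. An available file $n$ contributes $K-j_n$ requested values.

\begin{definition}[Communication Loads]
The uplink load $L_u$ is the total length of $W_1,\ldots,W_K$ divided by $NT$. The downlink load $L_d$ is the length of $X$ divided by $NT$.
\end{definition}

\begin{remark}
The Map functions are arbitrary, so a scheme must decode correctly for all contents of the intermediate values. This is the convention under which the known converses are proved~\cite{LMYA,YLMA,KNL}. \hfill$\square$
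\end{remark}

The loads will be expressed through the functions
\[
f_u(x)=\frac{K-x}{x},\qquad f_d(x)=\frac{K-x}{x+1},
\]
which are convex and decreasing for $x>0$. Let $\bar f_u$ and $\bar f_d$ be their linear interpolations between the points $1,\ldots,K$. These are the lower convex envelopes of the interpolated points, and are again convex and decreasing. Finally, put
\begin{equation}\label{eq:Lambda}
\Lambda_u(\cU)=\frac1N\!\sum_{n:j_n\ge1}\!f_u(j_n),\quad
\Lambda_d(\cU)=\frac1N\!\sum_{n:j_n\ge1}\!f_d(j_n).
\end{equation}

\section{The CWDC Scheme}\label{sec:scheme}
For $\cT\subseteq[K]$, let the \emph{batch} $\cB_\cT$ consist of the files stored by exactly the users in $\cT$. Call a placement \emph{balanced} if, for each $j\ge1$, all batches with $|\cT|=j$ have a common size $\eta_j$, and $j$ divides $\eta_jT$. For such a placement, the following round is run for every $\cS\subseteq[K]$ of size $j+1\ge2$.

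\noindent{\bf Uplink Communication.} For each $k\in\cS$, cut the string $(v_{k,n}:n\in\cB_{\cS\setminus\{k\}})$ into $j$ equal segments $V_{k,i}$, indexed by $i\in\cS\setminus\{k\}$. Every user in $\cS\setminus\{k\}$ knows this string. User $i\in\cS$ sends the packet
\[
W_i^\cS=\bigoplus_{k\in\cS\setminus\{i\}}V_{k,i}.
\]

\noindent{\bf Downlink Communication.} The access point lists the $j+1$ packets in a fixed order and broadcasts the $j$ XORs of consecutive packets. User $k\in\cS$ knows its own packet, and so recovers the others along the chain. For each $i\in\cS\setminus\{k\}$, it knows every term of $W_i^\cS$ except $V_{k,i}$, which it therefore decodes.

This round delivers $(j+1)\eta_j$ values, using $(j+1)\eta_jT/j$ uplink bits and $\eta_jT$ downlink bits. The cost per value is thus $T/j$ on the uplink and $T/(j+1)$ on the downlink. Each requested value is delivered in exactly one round, namely that of its requester and the users storing its file. Hence every balanced placement achieves
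\begin{equation}\label{eq:achieve}
L_u=\Lambda_u(\cU),\qquad L_d=\Lambda_d(\cU).
\end{equation}

\noindent{\bf Dataset Placement.} Write $\mu K=t+\alpha$, where $t$ is an integer and $0\le\alpha<1$. Distribute $(1-\alpha)N$ files evenly among the batches with $|\cT|=t$, and the other $\alpha N$ evenly among those with $|\cT|=t+1$. As in~\cite{LYMA}, we take $N$ and $T$ such that the required divisions are exact. This holds, for every $T$, when $N$ is a multiple of a constant depending only on $K$ and $\mu$. The placement is balanced, and by symmetry each user stores $(t+\alpha)N/K=\mu N$ files. Substituting it into~\eqref{eq:achieve} proves the following.

\begin{theorem}\label{thm:ach}
In the centralized setting, for $N$ and $T$ as above, CWDC achieves $L_u=\bar f_u(\mu K)$ and $L_d=\bar f_d(\mu K)$. If $\mu K$ is an integer, these loads are $\frac1\mu-1$ and $\frac{\mu K}{\mu K+1}(\frac1\mu-1)$.
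\end{theorem}

\section{The CWDC Scheme for the Decentralized Setting}\label{sec:decent}
\noindent{\bf Dataset Placement.} Each user independently stores a uniformly random set of $\mu N$ files. A given file then lies in a given batch $\cB_\cT$ with probability $p_j=\mu^j(1-\mu)^{K-j}$, where $j=|\cT|$. A user stores two given files with probability at most $\mu^2$, and misses both with probability at most $(1-\mu)^2$. So the two files both lie in $\cB_\cT$ with probability at most $p_j^2$, and $|\cB_\cT|$ has variance at most $N$. By Chebyshev's inequality, $|\cB_\cT|/N\to p_j$ in probability as $N\to\infty$. In particular, $\Delta\to p_0$.

\noindent{\bf Uplink and Downlink Communication.} For $j\ge1$, let $\eta_j$ be the least multiple of $j$ that is at least the size of every batch with $|\cT|=j$. Pad these batches to size $\eta_j$ with dummy files whose values are all zero, which need no storage. Now run the rounds of Section~\ref{sec:scheme}. The loads are $\frac1N\sum_{j\ge1}\binom Kj\eta_jf(j)$ with $f=f_u$ and $f=f_d$, and $\eta_j/N\to p_j$ in probability. Since $\binom Kj(K-j)=\binom K{j+1}(j+1)$, we obtain the following.

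\begin{theorem}\label{thm:decach}
Fix $K$ and $\mu$. As $N\to\infty$, the decentralized CWDC scheme satisfies, in probability, $\Delta\to(1-\mu)^K$ and
\begin{align*}
L_u&\to\sum_{j=1}^{K-1}\binom K{j+1}\frac{j+1}{j}\,\mu^j(1-\mu)^{K-j},\\
L_d&\to\sum_{j=1}^{K-1}\binom K{j+1}\mu^j(1-\mu)^{K-j}.
\end{align*}
\end{theorem}

\begin{remark}\label{rem:limit}
These limits are the expectations of $f_u(J)$ and $f_d(J)$ over the event $J\ge1$, where $J$ is binomial with parameters $K$ and $\mu$. Both functions lie in $[0,K]$ on this event. For fixed $\mu$ and $\varepsilon>0$, the probability that $|J/K-\mu|>\varepsilon$ decays exponentially in $K$. Hence both limits tend to $\frac1\mu-1$ as $K\to\infty$. \hfill$\square$
\end{remark}

\section{Optimality of the CWDC Schemes}\label{sec:opt}
We now prove the matching lower bounds, beginning with the centralized setting.

\begin{theorem}\label{thm:conv}
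In the centralized setting, for all $N$, $T$ and $\frac1K\le\mu\le1$, every placement and every shuffling scheme satisfy
\[
L_u\ge\bar f_u(\mu K),\qquad L_d\ge\bar f_d(\mu K).
\]
\end{theorem}

Let $L_u^*(\cU)$ and $L_d^*(\cU)$ be the smallest uplink and downlink loads possible with the placement $\cU$. We bound them in turn.

\subsection{Lower Bound on $L_u^*(\cU)$}
We state the main lemma for an arbitrary collection of nodes, so that it applies to both links.

\begin{lemma}\label{lem:count}
Consider finitely many nodes and a finite set $\cV$ of $T$-bit values. Each $v\in\cV$ is held by $j(v)\ge1$ nodes and requested by exactly one other node. Each node $k$ broadcasts a fixed-length message $W_k$ that is a function of the values it holds. Suppose that, for all contents of the values, each node can recover the values it requests from the messages and the values it holds. Then the total length of the messages is at least $T\sum_{v\in\cV}1/j(v)$.
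\end{lemma}

\begin{proof}
We may assume $\cV\ne\emptyset$. For $\cA\subseteq\cV$, let $\omega(\cA)=\sum_{v\in\cA}1/j(v)$. Freeze the values outside $\cA$, let those in $\cA$ vary, and count the different transcripts $(W_k)_k$ that occur. Let $M(\cA)$ be the least such count over all ways of freezing.

\emph{Step 1 (Select).} Choose a nonempty $\cA$ that minimizes $\theta=\log M(\cA)/\omega(\cA)$. Then
\begin{equation}\label{eq:min}
\log M(\cA')\ge\theta\,\omega(\cA')\quad\text{for all }\cA'\subseteq\cV,
\end{equation}
with equality for $\cA'=\cA$. The total length of the messages is at least $\log M(\cV)\ge\theta\,\omega(\cV)$, so it suffices to show that $\theta\ge T$. From now on, freeze the values outside $\cA$ so that exactly $M(\cA)$ transcripts occur.

\emph{Step 2 (Count).} Let $\cH_k$ and $\cR_k$ be the values in $\cA$ that node $k$ holds and requests, respectively. Let $m_k$ be the number of different messages $W_k$ that occur. For each of these messages, pick one setting of $\cH_k$ that produces it, and combine it with each of the $2^{T|\cR_k|}$ settings of $\cR_k$.

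As the rest of $\cA$ varies, each combination yields at least $M(\cA\setminus(\cH_k\cup\cR_k))$ transcripts. No transcript arises from two combinations. Indeed, the transcript contains $W_k$, which identifies the setting picked for $\cH_k$, and the decoder of node $k$ then returns the setting of $\cR_k$. Therefore
\begin{equation}\label{eq:count}
M(\cA)\ge m_k\,2^{T|\cR_k|}\,M\big(\cA\setminus(\cH_k\cup\cR_k)\big).
\end{equation}
Taking logarithms and applying~\eqref{eq:min} gives
\begin{equation}\label{eq:node}
\theta\,\omega(\cH_k\cup\cR_k)\ge\log m_k+T|\cR_k|.
\end{equation}

\emph{Step 3 (Add).} Sum~\eqref{eq:node} over all nodes. On the left, each $v\in\cA$ appears $j(v)+1$ times, with total weight $1+1/j(v)$. On the right, $\sum_k|\cR_k|=|\cA|$, and $\prod_km_k\ge M(\cA)=2^{\theta\omega(\cA)}$ because a transcript is a tuple of messages. Thus
\[
\theta\,|\cA|+\theta\,\omega(\cA)\ge\theta\,\omega(\cA)+T\,|\cA|,
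\]
which says that $\theta\ge T$.
\end{proof}

Now take any shuffling scheme for the placement $\cU$. Set all unrequested values to zero, and let $\cV$ be the set of requested values. A user who hears $W_1,\ldots,W_K$ can compute $X$ and hence decode, so Lemma~\ref{lem:count} applies with the users as the nodes. An available file $n$ contributes $K-j_n$ values, each held by $j_n$ nodes. Dividing by $NT$, we get
\begin{equation}\label{eq:up}
L_u^*(\cU)\ge\Lambda_u(\cU).
\end{equation}
In the centralized setting all files are available. Since $\bar f_u$ is convex and decreasing, Jensen's inequality and~\eqref{eq:storage} give
\begin{equation}\label{eq:jensen}
\Lambda_u(\cU)=\frac1N\sum_{n=1}^N\bar f_u(j_n)\ge\bar f_u(\mu K).
\end{equation}

\subsection{Lower Bound on $L_d^*(\cU)$}
\begin{corollary}\label{cor:down}
For every placement, $L_d^*(\cU)\ge\Lambda_d(\cU)$.
\end{corollary}

\begin{proof}
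Keep the same set $\cV$, and add a node that holds all of $\cV$ and requests nothing. This node can compute $W_1,\ldots,W_K$, and hence $X$. Let it broadcast $X$ while the users send empty messages. Every user still decodes, and a value of file $n$ is now held by $j_n+1$ nodes. Apply Lemma~\ref{lem:count} and divide by $NT$.
\end{proof}

Inequality~\eqref{eq:jensen} also holds with $d$ in place of $u$. Theorem~\ref{thm:conv} follows, and with Theorem~\ref{thm:ach} it determines both minimum loads.

We turn to the decentralized setting.

\begin{theorem}\label{thm:decconv}
For any realization of the placement with information loss $\Delta<1$, every shuffling scheme satisfies
\begin{align*}
L_u&\ge(1-\Delta)\Big(\frac{1-\Delta}{\mu}-1\Big),\\
L_d&\ge\frac{\mu K}{\mu K+1-\Delta}\,(1-\Delta)\Big(\frac{1-\Delta}{\mu}-1\Big).
\end{align*}
Consequently, for fixed $\mu$ and any placement distribution, loads achieved with high probability are asymptotically at least $\frac1\mu-1$ as $K\to\infty$ and $\Delta\to0$.
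\end{theorem}

\begin{proof}
There are $(1-\Delta)N$ available files. By~\eqref{eq:storage}, the average of $j_n$ over them is at most $r=\mu K/(1-\Delta)$. Apply Jensen's inequality to the convex decreasing functions $f_u$ and $f_d$ in~\eqref{eq:up} and Corollary~\ref{cor:down}. This gives $L_u\ge(1-\Delta)f_u(r)$ and $L_d\ge(1-\Delta)f_d(r)$, which are the stated bounds. They hold for every realization, and both tend to $\frac1\mu-1$ in the stated limit.
\end{proof}

By Remark~\ref{rem:limit}, the decentralized scheme is therefore asymptotically optimal. The next two remarks are not needed for the theorems, but show that the short proof loses no generality.

\begin{remark}[Several Requesters]
Suppose that $v$ is requested by $p(v)\ge1$ nodes that do not hold it, and give it the weight $p(v)/(j(v)+p(v)-1)$. Steps~1 and~2 are unchanged. Step~3 holds with $\sum_{v\in\cA}p(v)$ in place of $|\cA|$. So the total length is again at least $T\omega(\cV)$, which for $T=1$ is the general data exchange bound of~\cite[Theorem~1]{KNL}. \hfill$\square$
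\end{remark}

\begin{remark}[Variable Lengths]
Let the values be independent and uniform, and let $W$ be the transcript. Replace $\log M(\cA)$ by $H(W|Z)$, where $Z$ is the collection of values outside $\cA$, and replace $\log m_k$ by $H(W_k|Z)$. Then~\eqref{eq:count} becomes
\[
H(W|Z)\ge H(W_k|Z)+T|\cR_k|+H(W|Z,\cH_k,\cR_k).
\]
This holds by the chain rule, since $I(W;\cH_k|Z)\ge H(W_k|Z)$ and $I(W;\cR_k|Z,\cH_k)=T|\cR_k|$. In Step~3, use $\sum_kH(W_k|Z)\ge H(W|Z)$. We get $H(W)\ge T\omega(\cV)$, so Lemma~\ref{lem:count} also holds for the expected length of prefix-free messages. \hfill$\square$
\end{remark}

\section{Conclusions and Future Directions}
We derived the optimal uplink and downlink loads of wireless distributed computing from one count of transcripts, made on a set of values of minimal ratio. The same lemma covers both links, all storage sizes, and both kinds of placement. We close with two settings in which the method may be worth developing.
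\begin{itemize}
\item \emph{Unbalanced Placements.} The bounds $\Lambda_u$ and $\Lambda_d$ are exact for balanced placements, but not in general. For instance, a single requested value held by two users costs $T$ uplink bits, whereas Lemma~\ref{lem:count} gives $T/2$. Weights adapted to the placement may give stronger bounds.
\item \emph{Structured Computations.} Step~2 uses that each user recovers every value it requests. If a user needs only a function of these values, such as their sum, fewer settings can be distinguished and a different count is required.
\end{itemize}

\end{document}
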